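\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ph}{\phi_\epsilon}

\title{The KPZ Limit of Open ASEP for All Boundary Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weakly asymmetric open ASEP is known to converge to the KPZ equation with boundary when its reservoir rates lie within $O(\sqrt\e)$ of $1/4$ [CS16, Par17, Yan25], and for one further choice of rates [BBS23]. We treat arbitrary rates, on the half-line and on an interval. The two rates of a reservoir determine the boundary condition through one explicit number $A_\e$. If $A_\e$ has a finite limit, the exponentiated height function converges to the stochastic heat equation with a Robin condition. If $A_\e\to+\infty$, the condition is Dirichlet. If $A_\e\to-\infty$, no centering makes the height function tight. The initial data need only converge as measures, which on an interval can always be arranged along a subsequence. The convergence persists under configuration-dependent perturbations of the rates.
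\end{abstract}

\tableofcontents

\section{Introduction}

Bertini and Giacomin \cite{BG97} proved that under weak asymmetry, the height function of the Asymmetric Simple Exclusion Process (ASEP) on $\mathbb Z$ converges to the KPZ equation
$$\partial_TH=\tfrac12\partial_X^2H+\tfrac12(\partial_XH)^2+\xi .$$
Here $\xi$ is space-time white noise, and the solution is understood as $H=\log\Z$, where $\Z$ solves the stochastic heat equation (SHE) $\partial_T\Z=\frac12\partial_X^2\Z+\Z\xi$. When ASEP is attached to reservoirs, the limit acquires boundary conditions. The existing theorems on this limit confine the reservoir rates to a small part of their range. Our aim is to cover the whole range.

We first describe the model. Put
$$\lambda=\sqrt\e,\qquad p=\tfrac12e^{\lambda},\qquad q=\tfrac12e^{-\lambda},\qquad \nu=\cosh\lambda-1 .$$
Particles live on $\mathbb Z_{>0}$, or on $\{1,\dots,N\}$ with $N=1/\e$. Subject to exclusion, they jump right at rate $p$ and left at rate $q$. At site $1$ they are created at rate $\alpha$ and removed at rate $\gamma$. At site $N$ they are created at rate $\delta$ and removed at rate $\beta$. These four rates are \emph{arbitrary} non-negative functions of $\e$ with $\alpha+\gamma>0$ and $\beta+\delta>0$. Define
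\begin{equation}\label{A}
r=\alpha e^{-\lambda}+\gamma e^{\lambda},\qquad A_\e=\frac1\e\Big(\frac{\alpha+\gamma-\nu}{r}-1\Big),
\end{equation}
and define $r'$ and $B_\e$ in the same way from $(\beta,\delta)$ in place of $(\alpha,\gamma)$. Let $I$ be $[0,\infty)$ or $[0,1]$, and let $I_\e=I\cap\e\mathbb Z$. With $h$ the height function (Definition \ref{model}), set
$$H^\e(T,X)=\lambda h_{\e^{-2}T}(\e^{-1}X)+\nu\e^{-2}T,\qquad \Z^\e_T(X)=e^{H^\e(T,X)} .$$
Functions on $I_\e$ are extended to $I$ by linear interpolation. On the half-line, all references to the right endpoint should be ignored.

Suppose that $A_\e\to A$ and $B_\e\to B$ in $(-\infty,\infty]$. Two weights enter the statement. The first is a mass $m$ on $I_\e$, equal to $\e$ at interior points, with
$$m(0)=\frac\e{2r},\qquad m(1)=\frac\e{2r'} .$$
The second is $\ph=\min(\ph^L,\ph^R)$. Here $\ph^L=1$ if $A<\infty$, and $\ph^L(X)=\min(1,X+1/A_\e)$ if $A=\infty$; the function $\ph^R$ is defined likewise from $B_\e$ and $1-X$. Let $\phi=\lim\ph$. In particular $\ph=\phi=1$ when $A$ and $B$ are finite. We encode the initial state by the measure
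$$\mu_\e=\sum_{X\in I_\e}m(X)\,\ph(X)\,\Z^\e_0(X)\,\delta_X .$$
Let $\mathscr M$ be the space of non-negative measures $\mu$ on $I$ such that $e^{-bX^2}\mu$ is finite for every $b>0$, with the topology of weak convergence of all these finite measures. Let $\mathscr C$ be the space of continuous functions on $I$ for which all the norms $\sup_Xe^{-bX^2}|f(X)|$, $b>0$, are finite, with the topology of these norms.

\begin{thm}[Main Result]\label{main}
Suppose that $A_\e\to A$ and $B_\e\to B$ in $(-\infty,\infty]$.
\begin{enumerate}
\item[(a)] If $\mu_\e\to\mu$ in law in $\mathscr M$, then $\Z^\e/\ph\to\Z/\phi$ in law in $D((0,\infty),C(I))$. Here $\Z$ solves the SHE with initial data $\mu/\phi$ (Definition \ref{mild}) and boundary conditions
$$\partial_X\Z(0)=A\Z(0),\qquad \partial_X\Z(1)=-B\Z(1).$$
An infinite parameter means the Dirichlet condition, and $\Z/\phi$ extends continuously to such an endpoint.
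\item[(b)] If $A,B$ are finite and $\Z^\e_0\to\Z_0$ in law in $\mathscr C$, then the convergence holds in $D([0,\infty),C(I))$, with initial data $\Z_0$.
\end{enumerate}
\end{thm}

Along subsequences, the only case left is that $A_\e$ or $B_\e$ tends to $-\infty$. By symmetry it is enough to consider $A_\e$.

\begin{thm}[Sharpness]\label{sharp}
Suppose that $A_\e\to-\infty$, with no assumption on $\beta,\delta$ or on the initial data. Then for all $0\le T_1<T_2$,
$$\sup_{T\in[T_1,T_2]}\ \sup_{X,Y\in[0,1/2]}|H^\e(T,X)-H^\e(T,Y)|\longrightarrow\infty\quad\text{in probability.}$$
Hence no centering, even a random and time-dependent one, makes $H^\e$ tight in $D((0,\infty),C(I))$.
\end{thm}

Here are some examples, all obtained by expanding \eqref{A}.
\begin{itemize}
\item The rates of \cite[Theorem 1.1]{Par17} have $r=1/2$ and $A_\e=A$ exactly. The equality $r=1/2$ is Liggett's condition $\alpha/p+\gamma/q=1$.
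\item Rates not depending on $\e$ give $A=+\infty$ if $\alpha>\gamma$, $A=-\frac12-\frac1{4\alpha}$ if $\alpha=\gamma$, and $A=-\infty$ if $\alpha<\gamma$.
\item A reservoir which only injects, with $\gamma=0$ and $\alpha=\frac12(\sqrt\e+u\e)$, gives $A=u-\frac12$.
\item The choice $\alpha=\gamma\to\infty$, at any speed, gives $A=-\frac12$.
\end{itemize}
The rates may also depend on the configuration.

\begin{thm}[Configuration-Dependent Reservoirs]\label{pert}
Multiply each of the four boundary rates by a factor $1+\lambda\mathfrak f(\eta)$. Assume that each $\mathfrak f$ is bounded uniformly in $\e$, depends only on a fixed number of sites next to the site being updated (and not on that site), and has mean zero under the Bernoulli$(1/2)$ product measure. Then Theorem \ref{main} holds unchanged.
\end{thm}

We record two consequences of the freedom in the initial data.

\begin{cor}\label{cor}
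(i) Let $I=[0,1]$, let $A_\e$ and $B_\e$ be bounded below, and let the initial configurations be arbitrary. After a vertical shift of the initial height, every sequence $\e\to0$ has a subsequence along which Theorem \ref{main}(a) applies, with $\mu$ a random probability measure.

(ii) In the setting of Theorem \ref{main}, start with no particles, so that $\Z_0^\e(X)=e^{-X/\lambda}/c_\e$. Take $c_\e=m(0)+\lambda$ if $A<\infty$, and $c_\e=\e+(m(0)+\lambda)/A_\e$ if $A=\infty$. Then part (a) applies with $\mu=\delta_0$.
\end{cor}

\begin{proof}
For (i), shift so that $\mu_\e$ has mass one, and use compactness of the set of probability measures on $[0,1]$. For (ii), note that $\sum_{x\ge1}\e e^{-\lambda x}\sim\lambda$ and $\sum_{x\ge1}\e^2xe^{-\lambda x}\sim\e$, and that both sums concentrate on $\e x=o(1)$.
\end{proof}

The slow reservoir in the third example has $m(0)\sim\lambda$. It therefore shifts the narrow-wedge height by $\log2$ relative to Liggett's rates with the same $A$.

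Let us compare these results with earlier work. Corwin and Shen \cite{CS16} proved convergence under Liggett's condition, for $A,B\ge0$ and near-equilibrium data (data with moment and H\"older bounds). Parekh \cite{Par17} extended this to all real $A,B$ and to the empty initial state. Gon\c calves, Perkowski and Simon \cite{GPS17} treated a stationary case by energy solutions. Corwin \cite{Cor22} asked whether Liggett's condition is needed. Yang \cite{Yan25} removed it for near-equilibrium data and rates of the form $\frac14+\sqrt\e\,\mathfrak f(\eta)$, with $\mathfrak f$ local. Up to the parametrization of the bulk rates, this is the case of Theorem \ref{pert} in which all four rates are $\frac14+O(\sqrt\e)$. Barraquand, Blondel and Simon \cite{BBS23} obtained the Dirichlet equation on the half-line for $(\alpha,\gamma)=(p,0)$, from near-equilibrium or empty data. For the latter they use exact moment formulas, and their initial condition $-2\delta_0'$ agrees with $c_\e\sim2\e$ in Corollary \ref{cor}.

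Theorem \ref{main} covers all the remaining rates, including vanishing and diverging ones, and Dirichlet or mixed conditions on an interval. It makes no moment or regularity assumption on the data. (By Kolmogorov's criterion, the convergent near-equilibrium data of \cite{CS16,Par17} converge in $\mathscr C$.) The growth allowed in $\mathscr M$ is the one under which the heat equation has a global solution, as in the theory on $\mathbb R$ of \cite{CD15}. At a Dirichlet endpoint we also obtain the limit of the boundary current, since $A_\e\Z^\e_T(0)$ converges in law to $\lim_{X\to0}\Z_T(X)/X$.

The proof follows the plan of \cite{BG97,CS16,Par17}: G\"artner's transform \cite{Gar88}, moment bounds, and a martingale problem. Three points make the general case accessible. First, the transform is exactly linear for all rates, once the endpoint is given the mass $m(0)$. The underlying formula is the one-particle case of a computation in \cite[Section 2.2]{BC22}, made there to explain why many-particle duality fails without Liggett's condition. Second, we estimate the heat kernel from its resolvent, uniformly in $m(0)$ and $A_\e$, and work with weights built from $\ph$. A related normalization of the Dirichlet equation appears in \cite{Par19}. Third, the ``key estimate'' of \cite{BG97} is replaced by It\^o's formula for $(\Z^\e)^2$; we do not know a reference for this shortcut.

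We state convergence for $e^{H^\e}$. It gives convergence of the heights on compact sets where the limit is positive. Strict positivity goes back to \cite{Mue91}; see \cite[Proposition 2.7]{CS16} and \cite[Propositions 4.2 and 4.3]{Par17} for the Robin case. We neither use it nor extend it to general $\mu$. We also do not treat rates whose leading order depends on the configuration.

\medskip
\noindent\textbf{Outline:} Section 2 derives the discrete SHE. Section 3 contains the heat kernel estimates. Section 4 defines the limit and proves its uniqueness. Theorem \ref{main} is proved in Section 5, and Theorems \ref{sharp} and \ref{pert} in Section 6.

\section{Definition of the Model and Scalings}

Capital letters are macroscopic, and $x=X/\e$, $y=Y/\e$. We always take $\e$ small. The positive constants $C,c$ do not depend on $\e$, but may depend on a terminal time $\tau\ge1$, on the order of a moment, and on the given sequences of rates and data. We write $\|\cdot\|_n$ for the norm of $L^n(\mathbb P)$, and $I^\circ$ for the interior of $I$. On $I_\e$ we set
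$$\nabla f(X)=\frac{f(X+\e)-f(X)}{\e},\quad \Delta f(X)=\frac{\nabla f(X)-\nabla f(X-\e)}{\e},\quad (f,g)_\e=\sum_{X}f(X)g(X)m(X).$$

\begin{defn}[Height Function]\label{model}
Let $\eta(x)=1$ if site $x$ is occupied, and $\eta(x)=-1$ otherwise. The height function satisfies $h_t(x)-h_t(x-1)=\eta_t(x)$, and $h_0(0)$ is any real number. An interior local maximum of $h$ drops by $2$ at rate $p$, and an interior local minimum rises by $2$ at rate $q$. The same rules apply at $0$ with rates $\alpha$ and $\gamma$, and at $N$ with rates $\beta$ and $\delta$.
\end{defn}

Define $\cL f=\frac12\Delta f$ at interior points, and
$$2m(0)\cL f(0)=\nabla f(0)-A_\e f(0),\qquad 2m(1)\cL f(1)=-\nabla f(1-\e)-B_\e f(1).$$
This operator is symmetric for $(\cdot,\cdot)_\e$ and has non-negative off-diagonal entries.

\begin{lem}[G\"artner Transform for General Rates]\label{gart}
For all rates,
\begin{equation}\label{dshe}
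d\Z^\e_T(X)=\cL\Z^\e_T(X)\,dT+dM_T(X),\qquad X\in I_\e .
\end{equation}
The $M(X)$ are compensated jump martingales, no two of which jump at the same time. Each $M(X)$ jumps at rate at most $C/(\e m(X))$, and by at most $C\lambda\Z^\e_{T-}(X)$. Moreover,
\begin{equation}\label{mass}
m(0)+\e A_\e\le e^\lambda-1,\qquad m(1)+\e B_\e\le e^\lambda-1 .
\end{equation}
\end{lem}

\begin{proof}
Work in microscopic time, with $Z=e^{\lambda h+\nu t}$. At an interior maximum, minimum, or slope, the drift of $Z(x)$ divided by $Z(x)$ is respectively
$$p(e^{-2\lambda}-1)+\nu=e^{-\lambda}-1,\qquad q(e^{2\lambda}-1)+\nu=e^\lambda-1,\qquad \nu=\cosh\lambda-1.$$
In each case the drift is $\frac12(Z(x+1)+Z(x-1))-Z(x)$. At the origin, $Z(1)=e^{\lambda\eta(1)}Z(0)$ and
$$\alpha(e^{-2\lambda}-1)=re^{-\lambda}-\alpha-\gamma,\qquad \gamma(e^{2\lambda}-1)=re^{\lambda}-\alpha-\gamma .$$
For either value of $\eta(1)$, the drift of $Z(0)$ is thus $rZ(1)-(\alpha+\gamma-\nu)Z(0)$, which equals $r(Z(1)-Z(0)-\e A_\e Z(0))$. This gives \eqref{dshe}. The bound on the jump rate at $0$ follows from $\alpha+\gamma\le e^\lambda r$. Since $\nu\ge\e/2$, the same inequality gives $m(0)+\e A_\e\le\nu/r+\e A_\e\le e^\lambda-1$. The right endpoint is symmetric.
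\end{proof}

In Sections 3--5 we assume that $A_\e\to A$ and $B_\e\to B$ in $(-\infty,\infty]$. Then \eqref{mass} gives
\begin{equation}\label{small}
m\le2\lambda,\qquad -C\le A_\e,B_\e\le2/\lambda,\qquad \ph\ge\lambda/2 .
\end{equation}
Note also that $\ph$ is $1$-Lipschitz.

\begin{lem}\label{bdg}
Let $n\ge2$, let $F_S(Y)$ be deterministic, and put $D_S(Y)=|F_S(Y)|\,\|\Z^\e_S(Y)\|_n$. Then
$$\Big\|\int(F_S,dM_S)_\e\Big\|_n^2\le C\int(D_S,D_S)_\e\,dS+C\e\sup_{S,Y}\big(m(Y)D_S(Y)\big)^2 .$$
For $n=2$ the last term may be omitted.
\end{lem}

\begin{proof}
Kunita's inequality \cite[Theorem 4.4.23]{App09} bounds the $n$th moment of a compensated Poisson integral $\mathcal N$ by $C\E\langle\mathcal N\rangle^{n/2}+C\E\sum|\mathcal N_S-\mathcal N_{S-}|^n$. Let $V=\int(D_S,D_S)_\e dS$ and $J=\lambda\sup mD$. By Lemma \ref{gart} and Minkowski's inequality, the first term is at most $CV^{n/2}$. The second is at most
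$$C\int\sum_Y\frac{(\lambda m(Y)D_S(Y))^n}{\e m(Y)}\,dS\le CJ^{n-2}V\le C(J^2+V)^{n/2}.$$
For $n=2$, use It\^o's isometry.
\end{proof}

\section{Heat Kernel Estimates}

Let $\bp_T(X,Y)$ and $G_\zeta(X,Y)$ be the kernels of $e^{T\cL}$ and $(\zeta-\cL)^{-1}$ with respect to $m$. Both are symmetric, and $\bp_T\ge0$. The only information on the rates needed in this section is \eqref{small} and the convergence of $A_\e,B_\e$.

\subsection{Resolvent Estimates}

\begin{lem}\label{res}
There is $K_0$ such that every $\zeta$ with $|\arg\zeta|\le3\pi/4$ and $|\zeta|\ge K_0$ lies in the resolvent set of $\cL$. For such $\zeta$, with $\theta=1+\e^2|\zeta|$ and $\rho=(|\zeta|/\theta)^{1/2}$,
$$|G_\zeta(X,Y)|\le\frac{C\theta\min(1,\rho\ph(X))\,e^{-c\rho|X-Y|}}{\rho\,(1+\rho m(X)+\rho m(Y))},\qquad |\nabla_XG_\zeta(X,Y)|\le\frac{C\theta\, e^{-c\rho|X-Y|}}{1+\rho m(Y)} .$$
\end{lem}

\begin{proof}
Let $z$ be the root of $z+z^{-1}=2+2\e^2\zeta$ with $|z|<1$. Put $\omega=(1-z)/\e$ and $s=(z^{-1}-z)/(2\e)$. As a function of $v=\e^2\zeta$, the root is continuous on the sector, equals $1-\sqrt{2v}+O(v)$ near zero, and is asymptotic to $1/(2v)$ at infinity. Hence
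$$|z|\le e^{-c\e\rho},\qquad |z|\asymp1/\theta,\qquad |\omega|\asymp\rho,\qquad |s|\asymp\theta\rho .$$
Define
$$\sigma_L=\omega+A_\e+2m(0)\zeta,\qquad R_L=\frac{2s}{\sigma_L}-1,\qquad F_L(X)=1+R_Lz^{2x}.$$
Define $R_R$ likewise from $B_\e$ and $m(1)$, and put $F_R(X)=1+R_Rz^{2(N-x)}$. On the half-line take $R_R=0$. Direct substitution shows that $z^{-x}F_L$ solves $\cL f=\zeta f$ except at the right endpoint, and that $z^xF_R$ solves it except at the left one. Dividing their product by their Wronskian gives
\begin{equation}\label{G}
G_\zeta(X,Y)=\frac{z^{y-x}F_L(X)F_R(Y)}{s\,(1-R_LR_Rz^{2N})},\qquad X\le Y,
\end{equation}
provided that the denominators do not vanish.

By conjugation we may assume $\operatorname{Im}\zeta\ge0$. Then $\operatorname{Im}z\le0$, so $\arg\omega\in[0,\pi/2]$. The numbers $\omega$, $A_\e^+$ and $2m(0)\zeta$ all lie in a cone of opening $3\pi/4$, so the modulus of their sum is comparable to the sum of their moduli. The negative part of $A_\e$ is bounded. For large $K_0$ we therefore have
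$$|\sigma_L|\ge c\,(\rho+A_\e^++m(0)\rho^2).$$
Since $1+R_L=2s/\sigma_L$ and $|1-z^{2x}|\le C\rho X$, it follows that
$$|R_L|\le C\theta,\qquad |F_L(0)|\le\frac{C\theta}{1+\rho m(0)},\qquad |F_L(X)|\le C\theta\min(1,\rho\ph^L(X)).$$
The same holds on the right. In particular $|R_LR_Rz^{2N}|\le C|z|^{2N-2}\le Ce^{-c\rho}\le\frac12$ for large $K_0$.

If $\rho\ph(X)\ge1$, the first claim follows from \eqref{G} and the first two bounds, because $\rho m\le1$ at interior points. If $\rho\ph(X)<1$, then $\rho m\le4$ everywhere by \eqref{small}. The claim then follows from the third bound and the monotonicity of $\ph^L$ and $\ph^R$. For the gradient with $X<Y$, note that $z^{y-x}F_L(X)=z^{y-x}+R_Lz^{y+x}$ has gradient at most $C\theta\rho|z|^{y-x-1}$. The case $X\ge Y$ is symmetric. These bounds also show that \eqref{G} defines a bounded inverse of $\zeta-\cL$.
\end{proof}

\subsection{Discrete Heat Kernel Estimates}

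Put $\ell_T=\max(\sqrt T,\e)$ and
$$k_T(X,Y)=\frac{e^{-c|X-Y|/\ell_T}}{\ell_T+m(X)+m(Y)},\qquad \bq_T(X,Y)=\bp_T(X,Y)\frac{\ph(Y)}{\ph(X)} .$$
The constant $c$ in $k_T$ may decrease from line to line. This lets $k_T$ absorb powers of $\Xi:=1+|X-Y|/\ell_T$. We will often use that
\begin{equation}\label{k}
k_T\le T^{-1/2},\qquad k_T(X,Y)m(Y)\le1,\qquad \sum_Yk_T(X,Y)m(Y)\le C .
\end{equation}

\begin{prop}\label{heat}
There is $C_0$, not depending on $\tau$, with the following property. Let $T\le\tau$ and $0\le a\le2/\lambda$, and put $\bar k=k_T(X,Y)e^{-a|X-Y|+C_0a^2T}$. If $T\ge\e^2$ or $m(X)\ge\e$, then
\begin{equation}\label{p}
\bp_T(X,Y)\le\frac{C\ph(X)\ph(Y)}{(\ph(X)+\ell_T)(\ph(Y)+\ell_T)}\,\bar k,\qquad \bq_T(X,Y)\le C\bar k .
\end{equation}
If $T\ge\e^2$ and $m(X)\le2\sqrt T$, then
\begin{equation}\label{dq}
T\,|\partial_T\bq_T(X,Y)|+\sqrt T\,|\nabla_X\bq_T(X,Y)|\le C\bar k .
\end{equation}
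\end{prop}

\begin{proof}
Suppose first that $T\ge\e^2$. Let $\varrho=K^2(1+a^2)+1/T$, with $K$ a large constant. Let $\Gamma$ consist of the arc $|\zeta|=\varrho$, $|\arg\zeta|\le3\pi/4$, and the two outgoing rays at its ends. It surrounds the spectrum, so
\begin{equation}\label{contour}
\bp_T(X,Y)=\frac1{2\pi i}\int_\Gamma e^{\zeta T}G_\zeta(X,Y)\,d\zeta .
\end{equation}
On $\Gamma$ we have $|\zeta|T\ge1$ and $\theta\le2|\zeta|T$. Since $\rho^{-2}=|\zeta|^{-1}+\e^2$, we also have
$$\max(T^{-1/2},Ka)\le\sqrt2\,\rho,\qquad \rho\le|\zeta|^{1/2}.$$
For large $K$, the exponential in Lemma \ref{res} is thus at most $e^{-a|X-Y|-c|X-Y|/\sqrt T}$. Moreover, for each $j\ge0$,
$$\int_\Gamma|e^{\zeta T}|\,(|\zeta|T)^j\,|d\zeta|\le C_jT^{-1}e^{2\varrho T}\le CT^{-1}e^{2K^2a^2T}.$$
Lemma \ref{res} therefore gives
\begin{equation}\label{one}
\bp_T+T|\partial_T\bp_T|\le\frac{C\ph(X)}{\ph(X)+\sqrt T}\,\bar k,\qquad \sqrt T\,|\nabla_X\bp_T|\le C\bar k,
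\end{equation}
where the second bound requires $m(X)\le2\sqrt T$.

If $\ph(X)$ or $\ph(Y)$ is at least $\sqrt T$, then \eqref{one} and symmetry give the first bound in \eqref{p}. Otherwise $\sqrt T\ge\lambda/2$, so $m\le4\sqrt T$. In that case write $\bp_T(X,Y)=(\bp_{T/2}(X,\cdot),\bp_{T/2}(Y,\cdot))_\e$ and apply \eqref{one} to each factor.

If $T<\e^2$ and $m(X)\ge\e$, the diagonal entry of $\cL$ at $X$ is at least $-\e^{-2}$. Then $\partial_T\bp_T(X,Y)\ge-\e^{-2}\bp_T(X,Y)$, so $\bp_T(X,Y)\le e\,\bp_{\e^2}(X,Y)$, and the first bound in \eqref{p} holds again. The bounds on $\bq$ and $\partial_T\bq$ now follow from $\ph(Y)\le\Xi\,(\ph(X)+\ell_T)$.

For the gradient of $\bq$, write
$$\nabla_X\bq_T=\frac{\ph(Y)\,W}{\ph(X)\ph(X+\e)},\qquad W=\ph(X)\nabla_X\bp_T-\bp_T\nabla\ph(X).$$
If $\ph(X)\ge\frac14\sqrt{T/\tau}$, the claim follows from \eqref{one}. Otherwise $X$ is within $1/4$ of a Dirichlet endpoint, say $0$. There $\ph(X')=X'+1/A_\e$, so $\cL\ph=0$ on $[0,X]$. Summation by parts gives
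$$W=2\sum_{X'\le X}m(X')\ph(X')\,\partial_T\bp_T(X',Y).$$
We have $|X-X'|\le\sqrt T$ and $m(0)\le4\ph(X)$. So \eqref{one} gives $|W|\le C\ph(X)^2T^{-1}\bar k$, after increasing $C_0$ by one. As $\ph(Y)\le C\Xi\sqrt T$ in this case, \eqref{dq} follows.
\end{proof}

Fix $\tau_*\ge\tau+1$, and define the weights
$$g_T(X)=\sup_{0\le a\le2/\lambda}e^{aX-C_0a^2(\tau_*-T)},\qquad w_T(X)=\frac{(\ph(X)+\sqrt T)^2}{\ph(X)\,g_T(X)} .$$
We have $1\le g_T(X)\le\exp(X^2/(4C_0(\tau_*-T)))$. By \eqref{small}, each of $\ph$, $w_T$ and $\Z_T^\e$ changes by a factor $1+O(\lambda)$ between neighboring sites.

\begin{cor}\label{weight}
Let $0\le S<T\le\tau$. In \eqref{p} and \eqref{dq} at time $T-S$, one may replace $\bar k$ by $k_{T-S}(X,Y)g_T(X)/g_S(Y)$. If $m(X)\ge\e$, then
\begin{equation}\label{K}
w_T(X)\,\bp_{T-S}(X,Y)\le Ck_{T-S}(X,Y)\,w_S(Y).
\end{equation}
\end{cor}

\begin{proof}
The first claim holds because $g_S(Y)\le g_T(X)\sup_ae^{a|X-Y|-C_0a^2(T-S)}$. For the second, put $\ell=\ell_{T-S}$ and $\Xi=1+|X-Y|/\ell$. Then $\ph(X)+\sqrt T\le\Xi(\ph(Y)+\sqrt S+\ell)$ and $\ph(Y)+\ell\le\Xi(\ph(X)+\ell)$. So the prefactor in \eqref{p}, multiplied by $w_T(X)g_T(X)/(w_S(Y)g_S(Y))$, is at most
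$$C\Xi^3\bigg[\frac{\ph(Y)\,(\ph(Y)+\sqrt S+\ell)}{(\ph(Y)+\ell)(\ph(Y)+\sqrt S)}\bigg]^2\le C\Xi^3 .\qedhere$$
\end{proof}

\subsection{The Continuum Kernel}

Let $P_T(X,Y)$ be the kernel of $\frac12\partial_X^2$ on $I$ with the boundary conditions of Theorem \ref{main}.

\begin{prop}\label{cont}
For $X\in I^\circ$, the function $\hat P_T(X,Y)=P_T(X,Y)/\phi(Y)$ extends continuously to $Y\in I$. If $X_\e\to X$, then $\bp_T(X_\e,Y)/\ph(Y)\to\hat P_T(X,Y)$ locally uniformly in $(T,Y)\in(0,\infty)\times I$.
\end{prop}

\begin{proof}
Fix $\zeta$ and put $\kappa=\sqrt{2\zeta}$. As $\e\to0$, we have $s,\omega\to\kappa$ and $z^x-e^{-\kappa X}\to0$. Since $m(0)\to0$, we also have $R_L\to(\kappa-A)/(\kappa+A)$, read as $-1$ if $A=\infty$, and likewise for $R_R$. So \eqref{G} converges to the continuum resolvent kernel. Dominated convergence in \eqref{contour}, with $a=0$, gives pointwise convergence for $Y\in I^\circ$. Finally, $\bp_T(X_\e,Y)/\ph(Y)=\bq_T(Y,X_\e)/\ph(X_\e)$ is locally Lipschitz in $(T,Y)$, uniformly in $\e$, by \eqref{dq}.
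\end{proof}

\section{The SHE with Robin or Dirichlet Boundary Conditions}

\begin{defn}[Mild Solution]\label{mild}
Let $\mu\in\mathscr M$. A solution of the SHE with initial data $\mu/\phi$ is a continuous process $\Z$ on $(0,\infty)\times I$, adapted to a filtration for which $\xi$ is a white noise, such that for $T>0$ and $X\in I^\circ$,
\begin{equation}\label{she}
\Z_T(X)=\int_I\hat P_T(X,Y)\,\mu(dY)+\int_0^T\!\!\int_IP_{T-S}(X,Y)\Z_S(Y)\,\xi(dS\,dY),
\end{equation}
and such that $\int_0^\tau\int_Ie^{-bX^2}\phi(X)^2\,\E[\Z_T(X)^2]\,dX\,dT<\infty$ for all $b,\tau>0$. For random $\mu$, we take $\xi$ independent of $\mu$ and condition on $\mu$.
\end{defn}

At a Dirichlet endpoint, $\hat P_T(X,0)=\partial_YP_T(X,0)$. So an atom of $\mu$ there corresponds to the initial data $-\delta_0'$. For the $\mu$ occurring in Theorem \ref{main}, existence will come from the proof of convergence.

\begin{prop}[Uniqueness]\label{uniq}
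Any solution is a fixed measurable function of $(\mu,\xi)$. In particular, its law is determined by $\mu$.
\end{prop}

\begin{proof}
In this proof let $g_T(X)=\exp(X^2/(4C_0(\tau_*-T)))$. Letting $\e\to0$ in the bound on $\bq(Y,X)$ in \eqref{p}, and arguing as in Corollary \ref{weight}, we get
$$\frac{\phi(X)}{g_T(X)}P_{T-S}(X,Y)\le\frac{Ce^{-c|X-Y|/\sqrt{T-S}}}{\sqrt{T-S}}\,\frac{\phi(Y)}{g_S(Y)} .$$
Consider adapted processes $v$ with the squared norm $\int_0^\tau\int_Ie^{-bT}\phi^2g_T^{-2}\,\E[v_T^2]\,dX\,dT$. Solutions have finite norm. So does the first term $v^0$ on the right of \eqref{she}, since the $L^2(I)$ norm of $\phi v_T^0/g_T$ is at most $CT^{-1/4}\int g_0^{-1}d\mu$. By It\^o's isometry, the stochastic convolution $\mathcal I$ in \eqref{she} has squared operator norm at most $C\int_0^\infty e^{-bT}T^{-1/2}dT$. This is less than one for large $b$. Hence $\Z=\sum_{j\ge0}\mathcal I^jv^0$.
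\end{proof}

\section{Proof of Tightness and Identification of the Limit}

By Skorokhod's representation theorem and conditioning on the initial state, it suffices to prove Theorem \ref{main} for deterministic data. We assume this from now on. The hypothesis of part (b) implies that of part (a) with $\mu=\Z_0\,dX$, because the endpoint masses tend to zero. We write $|\cdot|_1$ and $|\cdot|_\infty$ for the norms of $L^1(I_\e,m)$ and $L^\infty(I_\e)$.

For fixed $\e$, the number of jumps of $\Z^\e(X)$ up to time $\tau$ is dominated by a Poisson variable whose mean does not depend on $X$. So $\|\Z^\e_T(X)\|_n\le C_\e e^{X/\lambda}$. This justifies Duhamel's formula
\begin{equation}\label{duh}
\Z^\e_T(X)=(\bp_{T-S_0}(X,\cdot),\Z^\e_{S_0})_\e+\int_{S_0}^T(\bp_{T-S}(X,\cdot),dM_S)_\e,\qquad 0\le S_0\le T.
\end{equation}

\begin{prop}[Moment Bounds]\label{mom}
Let $n\ge2$ and $f_T(X)=w_T(X)\|\Z^\e_T(X)\|_n$. For $0<T\le\tau$ we have $f_T^2\le C+u_T$, where $|u_T|_1\le CT^{-1/2}$ and $|u_T|_\infty\le CT^{-1}$. In the setting of Theorem \ref{main}(b), $f_T\le C$.
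\end{prop}

\begin{proof}
We first check that $|f_0|_1=\int g_0^{-1}d\mu_\e\le C$. This is clear on $[0,1]$. On the half-line put $L=C_0\tau_*$. For $X\le8L/\lambda$, the choice $a=X/(4L)$ gives $g_0(X)\ge e^{3X^2/(16L)}$, and we use convergence in $\mathscr M$. For $X>8L/\lambda$, the choice $a=2/\lambda$ gives $g_0(X)\ge e^{3X/(2\lambda)}$. Since $\mu_\e([0,2])\le C$, we have $\Z^\e_0(X)\le C\e^{-1}e^{X/\lambda}$ there, so this region is negligible. The same argument gives $|f_0|_\infty\le C$ in the setting of (b).

Next, $f_0$ changes by at most a bounded factor over $1/\lambda$ consecutive interior sites, which have total mass $\lambda$. Hence $|f_0|_\infty\le C/\lambda$.

Define
$$v_T(X)=(k_T(X,\cdot),f_0)_\e^2,\qquad (\mathcal Ku)_T(X)=\int_0^T(k_{T-S}(X,\cdot)^2,u_S)_\e\,dS .$$
By \eqref{duh} with $S_0=0$, Lemma \ref{bdg}, \eqref{K} and \eqref{k},
\begin{equation}\label{iter}
f_T^2\le Cv_T+C(\mathcal Kf^2)_T+C\e\sup_{S\le T}|f_S|_\infty^2
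\end{equation}
at all points with $m(X)\ge\e$. It also holds at an endpoint of smaller mass, by comparison with the neighboring site. By \eqref{k}, the operator with kernel $k_T^2$ has norm at most $CT^{-1/2}$ on $L^1$ and on $L^\infty$, and at most $T^{-1}$ from $L^1$ to $L^\infty$.

The quantity $\Phi=\sup_{T\le\tau}e^{-bT}|f_T|^2_\infty$ is finite for fixed $\e$, because $w_T(X)\le C_\e e^{-2X/\lambda}$. By \eqref{iter}, $\Phi\le C|f_0|_\infty^2+C(b^{-1/2}+\e)\Phi$. Taking $b$ large gives $|f_T|_\infty\le C|f_0|_\infty$. This proves the claim for (b). In general it shows that the last term of \eqref{iter} is bounded by a constant.

We may now iterate \eqref{iter} to obtain $f^2\le C\sum_{j\ge0}(C\mathcal K)^j(1+v)$. The constant function contributes a bounded term. By \eqref{k}, $v$ is bounded in the norm
$$\sup_{T\le\tau}e^{-bT}\big(T^{1/2}|v_T|_1+T|v_T|_\infty\big).$$
For this norm, $\mathcal K$ has operator norm at most $Cb^{-1/2}$. To see this, split the time integral at $T/2$, and estimate the $L^\infty$ norm using the $L^1\to L^\infty$ bound on $[0,T/2]$ and the $L^\infty\to L^\infty$ bound on $[T/2,T]$. For large $b$ the series converges, and we take $u=C\sum_j(C\mathcal K)^jv$.
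\end{proof}

Put $U=\Z^\e/\ph$. The proposition implies that $\|U_T(X)\|_n\le CT^{-3/2}g_T(X)$.

\begin{prop}[Tightness]\label{tight}
Fix $T_0,R>0$. Let $T,T'\in[T_0,\tau]$, let $X,X'\le R$ be interior points, and suppose that $d:=|X-X'|+|T-T'|^{1/2}\ge\e$. Then
\begin{equation}\label{hold}
\|U_T(X)-U_{T'}(X')\|_n\le Cd^{1/2}.
\end{equation}
The processes $U$ are tight in $D((0,\infty),C(I))$, with continuous limits. In the setting of Theorem \ref{main}(b), the same tightness holds on $[0,\infty)$.
\end{prop}

\begin{proof}
We may assume $T'\le T$ and $d^2\le T_0/2$. Use \eqref{duh} with $S_0=T_0/2$. Put
$$F_S(Y)=\bq_{T-S}(X,Y)-\bq_{T'-S}(X',Y),$$
where kernels vanish at negative times. The increment in \eqref{hold} equals
$$(F_{S_0},U_{S_0})_\e+\int_{S_0}^T(F_S/\ph,dM_S)_\e .$$
For $S\ge S_0$ we have $\|U_S(Y)\|_n\le Cg_S(Y)$. By \eqref{dq} and Corollary \ref{weight}, the first term has norm at most $Cd$. For the second we apply Lemma \ref{bdg}, in which $D_S\le C|F_S|g_S$. The bound \eqref{p} gives $mD_S\le C$. It also gives
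$$\int_{T'-d^2}^T(D_S,D_S)_\e\,dS\le C\int_0^{2d^2}S^{-1/2}dS\le Cd .$$
For $S\le T'-d^2$, summing and integrating \eqref{dq} gives $(D_S,D_S)_\e\le Cd^2(T'-S)^{-3/2}$, whose integral is also at most $Cd$. Since $\e\le d$, this proves \eqref{hold}.

By Kolmogorov's criterion, the interpolation of $U$ from the interior points of the grid $\e^2\mathbb Z\times\e\mathbb Z$ is tight in the locally uniform topology. The number of jumps at an interior site in a time $\e^2$ is dominated by a Poisson variable of mean $2$. With probability tending to one, it is at most $\log(1/\e)$ in all of the $O(\e^{-3})$ grid cells under consideration. On that event, $U$ differs from the interpolation by a factor $1+O(\lambda\log(1/\e))$, including at the endpoints. Tightness follows.

In the setting of (b) we take $S_0=0$, and the estimate of the stochastic integral holds down to time zero. It remains to see that $(\bp_T(X,\cdot),\Z_0^\e)_\e-\Z^\e_0(X)\to0$, locally uniformly in interior $X$, as $T,\e\to0$. We have
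$$\partial_T(\bp_T(X,\cdot),1)_\e=-\tfrac12A_\e\bp_T(X,0)-\tfrac12B_\e\bp_T(X,1),$$
so $(\bp_T(X,\cdot),1)_\e=1+O(\sqrt T)$. Also, \eqref{K} bounds $(\bp_T(X,\cdot),|\Z_0^\e-\Z_0^\e(X)|)_\e$ by $C(k_T(X,\cdot),|\Z_0^\e-\Z_0^\e(X)|/g_0)_\e$. This tends to zero, because $\Z^\e_0$ is asymptotically equicontinuous, $\Z_0^\e/g_0$ is bounded, and $k_T$ decays exponentially on the scale $\ell_T$.
\end{proof}

The next lemma identifies the noise. Its proof uses only that $|\nabla\Z^\e|^2$ is, to leading order, a deterministic multiple of $(\Z^\e)^2$.

\begin{lem}[Quadratic Variation]\label{key}
Let $\psi\in C_c^\infty(I^\circ)$ and $M^\e(\psi)=(M,\psi)_\e$. For $0<S_1<S_2$,
$$\Big\|[M^\e(\psi)]_{S_2}-[M^\e(\psi)]_{S_1}-\int_{S_1}^{S_2}\big((\Z_S^\e)^2,\psi^2\big)_\e\,dS\Big\|_2\le C\sqrt\e .$$
\end{lem}

\begin{proof}
Write $Z=\Z^\e$. At an interior point, $Z(X\pm\e)/Z(X)\in\{e^\lambda,e^{-\lambda}\}$. Therefore
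$$Z\Delta Z=\tfrac12\Delta(Z^2)-\tfrac12\big(|\nabla Z(X)|^2+|\nabla Z(X-\e)|^2\big)=\tfrac12\Delta(Z^2)-\e^{-1}(1+O(\lambda))Z^2 .$$
It\^o's formula $d(Z^2)=Z\Delta Z\,dS+2Z_-dM+d[M]$ then gives
$$d[M(X)]=\e^{-1}(1+O(\lambda))Z^2\,dS+d(Z^2)-\tfrac12\Delta(Z^2)\,dS-2Z_-\,dM .$$
Multiply by $\e^2\psi(X)^2$ and sum over $X$. Since there are no simultaneous jumps, the left side becomes $d[M^\e(\psi)]$. The first term on the right gives the main term, with an error $O(\lambda)$. After summation by parts and integration in time, the other terms give $\e$ times
$$(Z_{S_2}^2-Z_{S_1}^2,\psi^2)_\e-\frac12\int_{S_1}^{S_2}(Z_S^2,\Delta(\psi^2))_\e\,dS-2\int_{S_1}^{S_2}(\psi^2Z_{S-},dM_S)_\e .$$
This is bounded in $L^2(\mathbb P)$ by Proposition \ref{mom} with $n=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a subsequence along which $U$ converges in law, and let $\Z$ be $\phi$ times the limit. By Proposition \ref{uniq}, it suffices to show that $\Z$ satisfies Definition \ref{mild}. The integrability condition follows from Proposition \ref{mom} and Fatou's lemma, since $w_T\ge\ph/g_T$ and $\tau_*$ can be taken as large as we wish.

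For $\psi\in C_c^\infty(I^\circ)$, the increments of $M^\e(\psi)$ converge in law, jointly with $\Z^\e$, to
$$M_{S_2}(\psi)-M_{S_1}(\psi):=\int_I(\Z_{S_2}-\Z_{S_1})\psi\,dX-\frac12\int_{S_1}^{S_2}\!\!\int_I\Z_S\psi''\,dX\,dS .$$
Proposition \ref{mom} supplies uniform integrability. By Lemma \ref{key}, these are the increments of a continuous martingale with bracket $\iint\Z^2\psi^2$. They thus define an orthogonal martingale measure $M$ on $(0,\infty)\times I^\circ$ \cite[Chapter 2]{Wal86}. As in \cite[Proposition 5.6]{Par17}, take an independent white noise $\bar\xi$ and put $\xi=1_{\{\Z\ne0\}}\Z^{-1}M+1_{\{\Z=0\}}\bar\xi$. By L\'evy's theorem $\xi$ is a white noise, and $M=\Z\xi$.

Fix $T>0$ and lattice points $X_\e\to X\in I^\circ$. Consider \eqref{duh} with $S_0=0$. Its first term is $\int\bp_T(X_\e,Y)\ph(Y)^{-1}\mu_\e(dY)$. By \eqref{K}, the integrand is at most $Ce^{-cY}/g_0(Y)$. Since $\int g_0^{-1}d\mu_\e\le C$, Proposition \ref{cont} shows that this term converges to $\int\hat P_T(X,Y)\mu(dY)$.

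For the stochastic term, let $\chi(S,Y)\in[0,1]$ be a continuous cutoff with compact support in $(0,T)\times I^\circ$. By Lemma \ref{bdg} and \eqref{K}, inserting the factor $\chi$ changes this term by a variable with second moment at most
$$C\int_0^T\big((1-\chi)^2k_{T-S}(X_\e,\cdot)^2,f_S^2\big)_\e\,dS .$$
By Proposition \ref{mom}, times within $T_0$ of $0$ or $T$ contribute $O(\sqrt{T_0})$. At the other times $k^2f^2\le C(T_0)e^{-cY}$, and the endpoint masses tend to zero. So the upper limit of this expression as $\e\to0$ becomes arbitrarily small as $\chi$ increases to $1$. By Fatou's lemma, the stochastic integral in \eqref{she} exists and obeys the same truncation estimate.

Next, $\chi\,\bp_{T-S}(X_\e,Y)$ converges uniformly to $\chi P_{T-S}(X,Y)$. The latter is a uniform limit of finite sums $F$ of functions $1_{(S_1,S_2]}(S)\psi(Y)$, all supported in one compact subset of $(0,T)\times I^\circ$. For such $F$ we have already shown that $\int(F_S,dM_S)_\e$ converges in law, jointly with $\Z^\e$, to $\iint F\Z\xi$. Let $\e\to0$, then $F\to\chi P$, and then $\chi\to1$. We find that the difference of the two sides of \eqref{she} has $L^2(\mathbb P)$ norm zero.

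This proves (a). Part (b) follows from (a) and the last statement of Proposition \ref{tight}.
\end{proof}

\section{Extension of Results to the Remaining Reservoirs}

\subsection{The Case $A_\e\to-\infty$}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use only Lemma \ref{gart}, which holds for all rates. By \eqref{mass},
$$\frac{|A_\e|}{1+m(0)}\ge\frac{|A_\e|}{2+\e|A_\e|}\longrightarrow\infty .$$
Fix $K$. Let $\sigma$ be the first time $T\ge T_1$ at which the oscillation of $H^\e(T,\cdot)$ on $[0,1/2]$ exceeds $K$, or $T_2$ if that is smaller. Choose non-negative smooth functions $\psi_0,\psi_1$ such that $\psi_0$ is supported in $[0,1/2)$ and equals $1$ near $0$, while $\psi_1\not\equiv0$ is supported in $(0,1/2)$. Put $V_i=(\Z^\e,\psi_i)_\e$.

On $[T_1,\sigma)$, with constants depending on $K$,
$$V_0\asymp(1+m(0))\Z^\e(0),\qquad V_1\asymp\Z^\e(0).$$
By symmetry of $\cL$, the drift of $V_0$ is $(\frac12|A_\e|+O(1))\Z^\e(0)$, and that of $V_1$ is $O(\Z^\e(0))$. The bracket of $V_i$ grows at rate at most $CV_i^2$, and its jumps are $O(\lambda V_i)$. By It\^o's formula, $\log(V_0/V_1)$ has drift at least $c|A_\e|/(1+m(0))-C$, and its martingale part has bounded bracket. But $\log(V_0/V_1)$ changes by at most $C$ on $[T_1,\sigma]$. Optional stopping gives
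$$\Big(\frac{c|A_\e|}{1+m(0)}-C\Big)\,\E[\sigma-T_1]\le C .$$
Hence $\mathbb P(\sigma=T_2)\to0$ for every $K$.
\end{proof}

\subsection{Configuration-Dependent Rates}

\begin{proof}[Proof of Theorem \ref{pert}]
Define $A_\e$, $m$ and $\cL$ from the unperturbed rates. We discuss the left endpoint; the right one contributes a term of the same kind. The bounds on $M$ in Lemma \ref{gart} remain true, and $m(0)\,d\Z^\e(0)$ gains the drift $V(\eta)\Z^\e(0)\,dT$, where
$$V=\frac{\alpha(e^{-2\lambda}-1)\,\mathfrak f_\alpha1_{\{\eta(1)=-1\}}+\gamma(e^{2\lambda}-1)\,\mathfrak f_\gamma1_{\{\eta(1)=1\}}}{2r\lambda}.$$
This function is bounded and has mean zero under the Bernoulli$(1/2)$ measure. It is therefore a combination, with bounded coefficients, of finitely many products $\eta_E=\prod_{x\in E}\eta(x)$ with $E\ne\emptyset$. With $S_0=0$, formula \eqref{duh} gains the term
$$J=\int_0^T\bp_{T-S}(X,0)\,V(\eta_{\e^{-2}S})\,\Z^\e_S(0)\,dS .$$

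Let $\cL'$ be defined like $\cL$, with $A_\e$ and $B_\e$ lowered by a large constant. The drift of $\Z^\e$ is at most $\cL'\Z^\e$. So $\Z^\e$ is bounded above by the right side of \eqref{duh} formed with the kernel of $\cL'$. That kernel also satisfies \eqref{p}, so Proposition \ref{mom} still holds. In Proposition \ref{tight}, the new term adds at most $C\int|F_S(0)|\,dS\le Cd\log(2/d)$ to the increment, so tightness holds. Lemma \ref{key} involves only interior points. It remains to show that $J\to0$ in probability, for fixed $T$ and $X_\e\to X\in I^\circ$.

By \eqref{K} and Proposition \ref{mom}, the integrand of $J$ has $L^2(\mathbb P)$ norm at most $C(T-S)^{-1/2}S^{-1/2}$. We may thus restrict $S$ to a compact subset of $(0,T)$. If $A=\infty$, then $\Z_S^\e(0)=U_S(0)/A_\e\to0$ there, and we are done. Let $A<\infty$. By tightness we may cut the time interval into short pieces, and on each piece replace the kernel by a constant and $\Z_S^\e(0)$ by its infimum. So it suffices to prove that, for $0<S_1<S_2$ and finite $E\neq\emptyset$,
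\begin{equation}\label{lln}
\Big(\inf_{[S_1,S_2]}\Z_S^\e(0)\Big)\,\pi_\e(\eta_E)\to0\quad\text{in probability},\qquad \pi_\e:=\frac1{S_2-S_1}\int_{S_1}^{S_2}\delta_{\eta_{\e^{-2}S}}\,dS .
\end{equation}
Pass to a subsequence along which $r\to r_*\in[0,\infty]$ and $(\Z^\e,\pi_\e)\to(\Z,\pi)$ in law. Here $\pi$ is a random probability measure on $\{\pm1\}^{\mathbb Z_{>0}}$.

Since $A_\e$ is bounded, \eqref{A} gives $\alpha-\gamma=O(\lambda(1+r))$. Let $\mathcal S$ be the generator which exchanges neighboring sites of $\mathbb Z_{>0}$ at rate $1/2$, and put $r_E=r1_{\{1\in E\}}$. The microscopic generator maps $\eta_E$ to
$$\mathcal S\eta_E-r_E\eta_E+O(\lambda(1+r_E)).$$
The associated martingale has variance at most $C\e^{-2}(1+r_E)$ at time $\e^{-2}S_2$. By Dynkin's formula,
$$\frac{\pi_\e(\mathcal S\eta_E-r_E\eta_E)}{1+r_E}\to0\quad\text{in }L^2(\mathbb P).$$
So almost surely the bounded function $E\mapsto\pi(\eta_E)$ is harmonic for the symmetric exclusion process on finite sets, killed at rate $r_*$ while $1\in E$. The killing is instantaneous if $r_*=\infty$. If $r_*>0$, recurrence of the reflected random walk implies that this process is eventually killed. Then $\pi(\eta_E)=0$ for all $E\ne\emptyset$, and \eqref{lln} follows.

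If $r_*=0$, then $\pi$ is invariant for $\mathcal S$. For an irreducible symmetric exclusion process whose one-particle bounded harmonic functions are constant, every invariant measure is a mixture of homogeneous Bernoulli product measures \cite[Chapter VIII, Section 1]{Lig85}. To find the density, fix $j\ge2$. By \eqref{hold}, $\|\Z_S^\e(j\e)-\Z_S^\e(\e)\|_2^2\le Cj\e$, with $C$ independent of $j$. The difference equals $\Z_S^\e(\e)(e^{\lambda(\eta(2)+\dots+\eta(j))}-1)$. Dividing by $\e j^2$, averaging over $S$ and letting $\e\to0$, we obtain
$$\E\bigg[\inf_{[S_1,S_2]}\Z_S(0)^2\cdot\pi\bigg(\Big(\frac{\eta(2)+\dots+\eta(j)}{j}\Big)^2\bigg)\bigg]\le\frac Cj .$$
Let $j\to\infty$. On the event that the infimum is positive, the mixture is concentrated at density $1/2$, and so $\pi(\eta_E)=0$. This proves \eqref{lln}.
\end{proof}

\end{document}
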